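\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}
\newcommand{\db}{\bar\partial}
\newcommand{\hw}{\partial_w^{1/2}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Superstring vertices without spurious singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct vertices for superstring field theory none of whose Feynman diagrams meets a spurious singularity, in any genus and with any number of Neveu-Schwarz and Ramond punctures.
First, we lift the hyperbolic string vertices of Costello and Zwiebach, without adding stubs, to explicit families of super Riemann surfaces with this property.
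Then, we construct vertices with the same property in the formalism of picture-changing operators.
Both constructions apply to heterotic, type II, open-closed and unoriented worldsheets.
The main tool is a positivity condition on the boundary values of odd superconformal vector fields, which excludes spurious singularities and is preserved by sewing.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{0.1}
The present paper is concerned with \emph{the construction of superstring vertices whose Feynman diagrams are free of spurious singularities to all orders}.
The vertices of a string field theory are compact families $V$ of Riemann surfaces with local coordinates at the punctures.
They are subject to the \emph{geometric master equation}, which for closed strings reads
\begin{equation}\label{master}
\partial V+\tfrac12\{V,V\}+\hbar\,\Delta V=0 .
\end{equation}
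It says that the boundary of a vertex consists of the surfaces obtained from lower vertices by one sewing.
A Feynman diagram is formed by joining vertices with cylinders of arbitrary length and twist.

In superstring field theory (cf.\ \cite{Sen}, \cite{MSV}), each surface also carries odd moduli.
They are parametrized either by a finite-dimensional space of gravitino fields or by picture-changing operators (PCOs), i.e., gravitinos concentrated at points.
Where these fail to give a basis of the odd tangent space of supermoduli space, the superstring measure has a \emph{spurious singularity} (cf.\ \cite{VV}, \cite{W2}).
The gravitinos on a vertex may be chosen, but those on a Feynman diagram are dictated by sewing.
This leads to the following question (cf.\ Erler-Konopka-Sachs \cite{EKS}, \S\,4.3):
\begin{quote}
\emph{Is there one fixed system of superstring vertices all of whose Feynman diagrams avoid the spurious singularities?}
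\end{quote}

\subsection*{0.2}
For a single amplitude, Sen and Witten \cite{SW} showed how to avoid the singularities by vertical integration.
For Feynman diagrams, there is a physical argument that sufficiently long stubs suffice if the vertices avoid the singularities by a finite margin (cf.\ \cite{dL}, \S\,3.7; \cite{SZ}, \S\,7.11; \cite{Er}).
That argument does not provide an estimate which is uniform over the infinitely many vertices and diagrams.

Moosavian and Zhou \cite{MZ} proved by a homological method that the master equation has solutions for closed heterotic and type II strings.
Their method does not control the regions with propagators, and they list explicit vertices, the open-closed case and the unoriented case as open problems.
For the bosonic string, Costello and Zwiebach \cite{CZ} found explicit vertices made of hyperbolic surfaces with geodesic boundary, and raised the problem of a supersymmetric version.
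Cho \cite{Cho} extended their construction to open-closed bosonic strings.
Earlier proposals for superstrings are a minimal area problem in \cite{JM} and the vertices of Pius \cite{Pi}, which need corrections near their boundary.

\subsection*{0.3}
Let us state our results.
Put $L_*:=2\operatorname{arcsinh}1$ and fix $L$ with $0<L<L_*$.
We write $V(L)$ for the space of hyperbolic spin worldsheets whose boundary geodesics have length $L$ and whose other simple closed geodesics have length $\geq L$.
The worldsheets may be heterotic, type II, open-closed or unoriented, with arbitrary Neveu-Schwarz (NS) and Ramond (R) punctures.
(The terms used below are defined in Definitions \ref{nondeg}, \ref{sheet}, \ref{vertices}, \ref{config} and \ref{presc}.)

\begin{intthm}\label{A}
The hyperbolic vertices $V(L)$ lift to a system of superstring vertices which satisfies the geometric master equation and all of whose Feynman diagrams are free of spurious singularities, for all twists and all propagator lengths in $[0,\infty)$.
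\end{intthm}

\begin{intthm}\label{B}
The worldsheets parametrized by $V(L)$ may be equipped with a smooth family of complex structures, equal to the hyperbolic ones on the boundary collars, and with a PCO prescription, in such a way that the following hold.
\begin{itemize}
\item[(i)] On each face of $V(L)$, both data are those obtained by sewing lower vertices. Thus the geometric master equation is satisfied.
\item[(ii)] Every configuration of PCOs occurring in a Feynman diagram is regular, i.e., involves neither a collision nor a spurious pole.
\end{itemize}
\end{intthm}

\subsection*{0.4}
Each theorem answers the question of \S\,0.1 affirmatively.
Theorem \ref{A} does so on supermoduli space.
Its vertices are given by the formulas (\ref{canonical}) and (\ref{recursion}), and no stubs are added.
Theorem \ref{B} does so in the PCO formalism, where the question was first posed.
There, stubs are inserted in the interior of each new vertex, and lower vertices are never modified.

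Our results concern the geometric input of the theory.
We do not discuss the infrared behavior of amplitudes or tadpole cancellation.
As in \cite{CZ}, vacuum surfaces of nonnegative Euler characteristic are left aside.

\subsection*{0.5}
We close the Introduction with the idea of the proof and the plan of the paper.
Absence of spurious singularities is not preserved by sewing, so we replace it with a stronger condition which is.
After the preliminaries of \S\,1, we attach in \S\,2 a \emph{flux} to each odd vector field on a bordered surface.
A space of gravitinos is \emph{passive} if all nonzero vector fields sourced by it have positive flux.
Passivity is a convex condition, it is preserved by sewing, and negative curvature provides a passive space on every hyperbolic surface.
Theorem \ref{A} follows in \S\,3.
In \S\,4, we treat point-like gravitinos and prove Theorem \ref{B}.

The use of indefinite boundary forms and contraction operators is classical for scalars and spinors, as in the Grunsky inequality and Segal's treatment of sewing \cite{Seg}.
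Here we apply it to the superghost system.
The general position argument in \S\,4.2 is that of \cite{SW}.

\section{Bordered spin curves and string vertices}

This section fixes the objects under study.
We recall how a space of gravitinos defines a family of super Riemann surfaces and check that this is compatible with sewing (cf.\ Proposition \ref{family}).
We then describe the hyperbolic vertices for all kinds of worldsheets at once.

\subsection{Bordered spin curves}

\begin{defi}
A \textbf{bordered spin curve} is a compact Riemann surface $\Sigma$, possibly disconnected or without boundary, whose components have negative Euler characteristic, together with:
\begin{itemize}
\item a line bundle $S$ with an isomorphism $S^{\otimes2}\cong K_\Sigma$;
\item for each boundary circle, a weight $\ell>0$ and a holomorphic coordinate $w=t+i\theta$ ($\theta\in\mathbb R/2\pi\mathbb Z$), given up to a shift of $\theta$, which identifies a closed \textbf{collar} of the circle with $\{-1\le t\le0\}$.
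\end{itemize}
The circle itself is $\{t=0\}$, and the collars are required to be disjoint.
\end{defi}

Let $\hw$ be a local section of $S^{-1}$ whose square is $\partial_w$.
A boundary circle is of type R if $\hw$ is single-valued around it, and of type NS otherwise.
A section $\gamma$ of $S^{-1}$ which is holomorphic on a collar has an expansion
\begin{equation}\label{modes}
\gamma=\sum_r c_r\,e^{rw}\,\hw ,
\end{equation}
where $r\in\mathbb Z$ for type R and $r\in\mathbb Z+\frac12$ for type NS.

Attach the cylinder $\{t\geq0\}$ to each boundary circle and add the point $e^{-w}=0$.
This gives a closed pointed curve $\Sb$.
We extend $S^{-1}$ to a line bundle $N$ on $\Sb$ by taking $\hw$ (type R) or $e^{-w/2}\hw$ (type NS) as a generator at the added point.
Thus (\ref{modes}) extends holomorphically over the cap exactly when $c_r=0$ for all $r>0$.

If $\Sigma$ is connected of genus $g$, then $\deg N=1-g-n_{NS}-n_R/2<0$.
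Hence $H^0(\Sb,N)=0$, and the Riemann-Roch theorem gives
\begin{equation}\label{dim}
d(\Sigma):=\dim H^1(\Sb,N)=2g-2+n_{NS}+\frac{n_R}2=-\operatorname{Eul}(\Sigma)-\frac{n_R}2 .
\end{equation}
The sheaf $N$ consists of the odd superconformal vector fields which preserve the punctures, and $H^1(\Sb,N)$ is the odd tangent space of supermoduli space.
(See \cite{LR} for the unpunctured case, \cite{Wak}, \S\,4.3, for Ramond punctures in logarithmic terms, and \cite{W1}, \S\,4, in general.)

\begin{defi}\label{nondeg}
A \textbf{gravitino} on $\Sigma$ is a smooth $S^{-1}$-valued $(0,1)$-form which vanishes on the collars. We extend it by zero to $\Sb$.
A complex vector space $W$ of gravitinos is \textbf{free of spurious singularities} if the Dolbeault class map $W\to H^1(\Sb,N)$ is bijective.
\end{defi}

\subsection{Sewing}\label{sewing}

A \textbf{sewing datum} $A$ on $\Sigma$ is a set of disjoint pairs of boundary circles, the two circles of a pair having the same weight and type, together with an identification
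\[
w'=h+i\vartheta-w,\qquad \partial_{w'}^{1/2}=\pm i\,\hw\qquad(h\geq0,\ \vartheta\in\mathbb R)
\]
for each pair. Here $w,w'$ are the coordinates at the two circles.
Joining each pair by the cylinder $\{0\le t\le h\}$, we obtain a bordered spin curve $\Sigma^A$.
The annulus $\{-1\le t\le h+1\}$ is called the \textbf{neck} of the pair.

Fix a smooth odd function $\mu$ on $\mathbb R$ with $\mu(t)=\frac12$ for $t\geq\frac12$.
For a pair $a\in A$ of type R, put
\[
\chi_a:=\db\bigl(\mu(t-h/2)\,\hw\bigr).
\]
This gravitino is supported in the neck, and the line $\mathbb C\chi_a$ does not depend on the order of the pair.
For a space $W$ of gravitinos on $\Sigma$, we shall write
\[
W^A:=W\oplus\bigoplus_{a\in A\text{ of type R}}\mathbb C\chi_a .
\]
By (\ref{dim}), if $\dim W=d(\Sigma)$, then $\dim W^A=d(\Sigma^A)$.

\subsection{The family defined by a space of gravitinos}

The split super Riemann surface of $(\Sigma,S)$ has local coordinates $(z|\zeta)$ and superconformal structure spanned by $D=\partial_\zeta+\zeta\partial_z$.
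A smooth section $f\,\partial_z^{1/2}$ of $S^{-1}$ defines the odd vector field
\[
G_f:=f\cdot(\partial_\zeta-\zeta\partial_z).
\]
It does not depend on $z$, and it preserves the span of $D$.
On a collar, we write $G$ for the field defined by $\hw$, which is the Ramond zero mode when the type is R.
Super Riemann surfaces are sewn by $(w'|\zeta')=(h+i\vartheta-w\,|\pm i\zeta)$.
For type R, this map is composed with $\exp(\alpha G)$, where $\alpha$ is an additional odd parameter (cf.\ \cite{W1}, \S\,6).

The construction in the next proposition is standard (cf.\ \cite{DP}, \cite{W1}).

\begin{prop}\label{family}
Consider a smooth family of bordered spin curves over a manifold $B$, and a smooth vector bundle $W$ of gravitinos on it.
Write $\Pi W$ for the supermanifold $(B,C^\infty(\bigwedge W^\vee))$.
Then there is a canonical smooth family of super Riemann surfaces over $\Pi W$, with superconformal coordinates $(w|\zeta)$ on the collars, which has the following properties.
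\begin{itemize}
\item[(i)] Its odd Kodaira-Spencer map at a point of $B$ is, up to sign, the class map $W\to H^1(\Sb,N)$.
\item[(ii)] The family defined by $W^A$ is canonically isomorphic to the one obtained by sewing the family defined by $W$.
\end{itemize}
\end{prop}

\begin{proof}
Let $f_j\,d\bar z\,\partial_z^{1/2}$ be a local frame of $W$, with dual odd coordinates $\eta_j$.
We take as structure sheaf the kernel of the even derivation
\begin{equation}\label{dbar}
\partial_{\bar z}+\sum_j\eta_jG_{f_j}
\end{equation}
on the smooth functions of $(z,\bar z,\zeta)$ and of the point of $\Pi W$.

The vector fields in the span of $\partial_z,\partial_\zeta$ which preserve the span of $D$ are the contact fields $v_u$, where $u$ is a smooth function, and $[\partial_{\bar z},v_u]=v_{\partial_{\bar z}u}$.
Suppose that an operator has the form $\partial_{\bar z}+v_u$ with $u$ of order $m\geq1$ in the $\eta_j$.
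Solve $\partial_{\bar z}u'=u$ locally, by the Dolbeault lemma with parameters.
Conjugation by $\exp v_{u'}$ gives an operator of the same form with order $m+1$.
After finitely many steps, (\ref{dbar}) becomes $\partial_{\bar z}$.
Two such local trivializations differ by a contact transformation commuting with $\partial_{\bar z}$, i.e., by a holomorphic superconformal one.
Hence we obtain a family of super Riemann surfaces.
On the collars no conjugation is needed, so $(w|\zeta)$ are superconformal coordinates there.

To first order in $\eta$, the transition functions are the differences of local $\db$-primitives of the gravitinos. This proves (i).

The elements of $W$ vanish on the necks.
So on an NS neck, the operator for $W^A$ is $\partial_{\bar w}$.
On an R neck it is $\partial_{\bar w}+\alpha\,(\partial_{\bar w}\mu)\,G$, where $\alpha$ is dual to $\chi_a$ and $\mu=\mu(t-h/2)$.
As $\alpha^2=0$, it is conjugated to $\partial_{\bar w}$ by $\exp(\alpha(\mu+\frac12)G)$.
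This transformation is the identity at one end of the neck and $\exp(\alpha G)$ at the other, which proves (ii).
\end{proof}

\subsection{Hyperbolic vertices}\label{hyp}

By a \textbf{hyperbolic surface} we mean a compact oriented surface of curvature $-1$ whose boundary consists of geodesics of length $<L_*$.
Near a simple closed geodesic of length $\ell$, there is a conformal coordinate $w=t+i\theta$ in which the geodesic is $\{t=0\}$ and the metric is
\begin{equation}\label{metric}
\rho^2|dw|^2,\qquad \rho=\frac{\lambda}{\cos\lambda t},\qquad\lambda=\frac{\ell}{2\pi}.
\end{equation}
We use the collar theorem (cf.\ \cite{Bu}, Theorems 4.1.1 and 4.1.6, applied to the double).
It states that the simple closed geodesics of length $<L_*$ are disjoint, and that their neighborhoods of radius $\operatorname{arcsinh}(1/\sinh(\ell/2))$ are disjoint embedded annuli.
Such an annulus contains $\{\lambda|t|\le\pi/4\}$, hence $\{|t|\le2\}$.
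For a boundary geodesic, we call $\{-2\le t\le0\}$ its \textbf{wide collar}.
In particular, a hyperbolic surface with a spin structure is a bordered spin curve, the weights being the boundary lengths.

\begin{defi}\label{sheet}
A \textbf{heterotic worldsheet} is a connected hyperbolic spin surface.
A \textbf{doubled worldsheet} is a hyperbolic spin surface $\Sigma$ with an orientation-reversing isometric involution $\iota$ such that $\Sigma/\iota$ is connected.
No compatibility between $\iota$ and the spin structure is required.
\end{defi}

A doubled worldsheet with two components is a closed type II worldsheet, with its two independent spin structures.
A connected one is the double of a worldsheet with boundaries or crosscaps (cf.\ \cite{W1}, \S\,7).
A pair of boundary circles exchanged by $\iota$ is a closed string, and an invariant circle is an open string.
Doubling is used in this way for the classical open bosonic string in \cite{CZ}.
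Further discrete data, such as labels or an orientation of $\Sigma/\iota$, may be carried along and will be suppressed.

For either kind of worldsheet, let $V(L)$ be the moduli space defined in \S\,0.3.
It is compact for each topological type, by Mumford's compactness criterion.
It is an orbifold with corners, because the lengths of disjoint geodesics are part of a system of Fenchel-Nielsen coordinates.
In the doubled case we restrict to the fixed locus of $\iota$ on Teichm\"uller space. There the lengths of distinct $\iota$-orbits of disjoint geodesics are still independent, as one sees by averaging their differentials.

A \textbf{Feynman diagram} is a curve $\Sigma^A$, where $\Sigma$ is a finite disjoint union of members of $V(L)$.
In the doubled case we require that $\iota$ extend to the inserted cylinders.
An $\iota$-orbit in $A$ is then a closed propagator (two pairs exchanged by $\iota$), an open propagator (a pair of invariant circles), or a closed string ending on a boundary or a crosscap (a pair $\{c,\iota c\}$).

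A point of a face of $V(L)$ is a worldsheet with an interior geodesic, or an $\iota$-orbit of such, of length $L$.
Cutting there exhibits it as a Feynman diagram with one propagator, of length $h=0$.
Conversely, such a diagram is a hyperbolic surface.
By the collar theorem, a simple geodesic of length $<L$ on it would be disjoint from the seams, hence contained in one of the pieces, which is impossible.
So the diagram lies in a face of $V(L)$.
This bijection is the geometric master equation of \cite{CZ}.

\begin{defi}\label{vertices}
A \textbf{system of superstring vertices} lifting $V(L)$ is a smooth family of super Riemann surfaces with superconformal collar coordinates, over a superorbifold with reduced space $V(L)$, whose reduction is the tautological family.
It \textbf{satisfies the geometric master equation} if the above bijection lifts to an isomorphism between its restriction to each face and the family obtained by sewing, compatibly at the corners.
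Its Feynman diagrams are \textbf{free of spurious singularities} if the odd Kodaira-Spencer map of every sewn family is bijective at every point.
\end{defi}

Signs and symmetry factors, as in (\ref{master}), are those of the reduced orbifolds.

\section{Passive spaces of gravitinos}

In this section, we introduce passivity and establish its three main properties.
It is preserved by sewing (cf.\ Proposition \ref{sew}), it is convex (cf.\ Proposition \ref{convex}), and it can be achieved on every hyperbolic surface (cf.\ Proposition \ref{exist}).

\subsection{The flux}

Let $\Sigma$ be a bordered spin curve.
Let $\gamma$ be a section of $S^{-1}$ which is smooth up to the boundary and holomorphic on the collars.
With the notation of (\ref{modes}), we define its \textbf{flux} to be
\begin{equation}\label{flux}
F(\gamma):=\sum_{\text{boundary circles}}\ell\,\sum_r r\,|c_r|^2 .
\end{equation}
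This is an indefinite Hermitian form, and we write $F(\gamma,\gamma')$ for its polarization.
If $\gamma$ extends holomorphically over the caps as a section of $N$, then $F(\gamma)\le0$.

\begin{defi}
A space $W$ of gravitinos on $\Sigma$ is \textbf{passive} if $\dim W=d(\Sigma)$ and $F(\gamma)>0$ for every nonzero smooth section $\gamma$ of $S^{-1}$ on $\Sigma$ with $\db\gamma\in W$.
\end{defi}

A direct sum of passive spaces on the components of $\Sigma$ is passive.

\begin{lemma}\label{free}
A passive space is free of spurious singularities. If $\partial\Sigma=\emptyset$, the converse holds.
\end{lemma}

\begin{proof}
Suppose that $\chi\in W$ has trivial class.
Then $\chi=\db\gamma$ for a smooth section $\gamma$ of $N$ on $\Sb$, and $F(\gamma)\le0$.
Passivity gives $\gamma|_\Sigma=0$, so $\chi=0$.
The class map is therefore injective, hence bijective.
If $\partial\Sigma=\emptyset$ and the class map is bijective, then $\db\gamma\in W$ implies $\gamma\in H^0(\Sigma,N)=0$.
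\end{proof}

\subsection{Sewing and convexity}

\begin{prop}\label{sew}
If $W$ is passive on $\Sigma$, then $W^A$ is passive on $\Sigma^A$ for every sewing datum $A$.
\end{prop}

\begin{proof}
The dimension was checked in \S\,\ref{sewing}.
Let $\gamma$ be a smooth section on $\Sigma^A$ with $\db\gamma=\chi+\sum\alpha_a\chi_a$, where $\chi\in W$ and $\alpha_a\in\mathbb C$.
Put $\alpha_a:=0$ for pairs of type NS.
On the neck of $a$, we have
\[
\gamma=\gamma_a+\alpha_a\,\mu(t-h/2)\,\hw,\qquad \gamma_a=\sum_rc_re^{rw}\hw\ \text{ holomorphic}.
\]
Define a section $\tilde\gamma$ on $\Sigma$ as follows.
It equals $\gamma$ outside the necks, $\gamma_a-\frac12\alpha_a\hw$ on the collar $\{-1\le t\le0\}$, and $\gamma_a+\frac12\alpha_a\hw$ on the collar $\{h\le t\le h+1\}$.
Then $\tilde\gamma$ is smooth and $\db\tilde\gamma=\chi$.

The mode $r=0$ does not contribute to (\ref{flux}).
Since $w'=h+i\vartheta-w$, the two circles of $a$ together contribute
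\[
\ell\sum_r r\,|c_r|^2\,(1-e^{2rh})\le0
\]
to $F(\tilde\gamma)$.
The circles which are not sewn contribute $F(\gamma)$.
Hence $F(\gamma)\geq F(\tilde\gamma)$, and this is positive unless $\tilde\gamma=0$.

If $\tilde\gamma=0$, then analytic continuation along each neck gives $\gamma_a=\frac12\alpha_a\hw=-\frac12\alpha_a\hw$.
So all $\alpha_a$ and $\gamma_a$ vanish, and $\gamma=0$.
\end{proof}

Let $W_0,W_1$ be passive spaces on $\Sigma$, and let $\sigma_j:H^1(\Sb,N)\to W_j$ be the inverses of the class maps.
For $s\in[0,1]$, we shall write $(1-s)W_0+sW_1$ for the image of $\sigma_s:=(1-s)\sigma_0+s\sigma_1$.

\begin{prop}\label{convex}
The space $(1-s)W_0+sW_1$ is passive.
\end{prop}

\begin{proof}
We may assume $0<s<1$.
The map $\sigma_s$ is a right inverse of the class map, so its image has dimension $d(\Sigma)$.
Let $\gamma\neq0$ satisfy $\db\gamma=\sigma_s(x)$.
There is a smooth section $\tau$ of $N$ on $\Sb$ with $\db\tau=\sigma_1(x)-\sigma_0(x)$, and $F(\tau)\le0$.

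Put $\gamma_u:=\gamma+(u-s)\tau$, so that $\db\gamma_u=\sigma_u(x)$.
The function $u\mapsto F(\gamma_u)$ is a polynomial of degree $\le 2$ whose coefficient of $u^2$ is $F(\tau)$, so it is concave.
Its values at $0$ and $1$ are nonnegative.
They are not both zero, since $\gamma=(1-s)\gamma_0+s\gamma_1\neq0$.
Hence $F(\gamma)=F(\gamma_s)>0$.
\end{proof}

\subsection{A passive space on a hyperbolic surface}

Let $\Sigma$ be a connected hyperbolic spin surface with nonempty boundary.

\begin{lemma}\label{bochner}
If $\gamma\neq0$ is a holomorphic section of $S^{-1}$ on $\Sigma$, smooth up to the boundary, then $F(\gamma)>0$.
\end{lemma}

\begin{proof}
Write locally $\gamma=f\,\partial_z^{1/2}$, and let $\rho^2|dz|^2$ be the metric.
Then $u:=\rho|f|^2$ is a smooth function on $\Sigma$.
Curvature $-1$ means $\Delta\log\rho=\rho^2$, where $\Delta$ is the Euclidean Laplacian in $z$.
Away from the zeros of $f$, it follows that
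\[
\Delta u=u\,(\Delta\log u+|\nabla\log u|^2)\geq\rho^2u .
\]
By continuity, $\Delta u\geq\rho^2u$ everywhere.
By (\ref{metric}), we have $\rho=\ell/2\pi$ and $\partial_t\rho=0$ on the boundary.
Green's formula now gives
\[
2F(\gamma)=\sum\int_{t=0}\partial_tu\,d\theta\ \geq\ \int_\Sigma u\,d\mathrm{Area}>0 .\qedhere
\]
\end{proof}

An element $\beta\in H^0(\Sb,K_{\Sb}\otimes N^{-1})$ has, at each end, an expansion $\beta=\sum_{r>0}b_re^{-rw}(dw)^{3/2}$ which converges for $t>-2$.
Hence its reflection
\[
\beta^*:=\sum_{r>0}\frac{\overline{b_r}}{\ell\,r}\,e^{rw}\,\hw
\]
converges for $t<2$.
It depends neither on the origin of $\theta$ nor on the sign of $\hw$.
Fix a smooth function $\nu(t)$ which is $0$ for $t\le-\frac32$ and $1$ for $t\geq-1$.
We regard $\nu\beta^*$ as a section on $\Sigma$ supported in the wide collars, and put
\begin{equation}\label{canonical}
W^\circ(\Sigma):=\bigl\{\,\db(\nu\beta^*)\ \big|\ \beta\in H^0(\Sb,K_{\Sb}\otimes N^{-1})\,\bigr\}.
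\end{equation}
If instead $\partial\Sigma=\emptyset$, we let $W^\circ(\Sigma)$ be the space of harmonic $S^{-1}$-valued $(0,1)$-forms.

\begin{prop}\label{exist}
The space $W^\circ(\Sigma)$ is passive. It is compatible with isomorphisms and varies smoothly in families.
\end{prop}

\begin{proof}
For closed $\Sigma$, passivity follows from Lemma \ref{free}.
Otherwise, let $\db\gamma=\db(\nu\beta^*)$.
Then $\gamma=\gamma'+\nu\beta^*$ with $\gamma'$ holomorphic on $\Sigma$.
If $c_r$ denote the coefficients of $\gamma'$, then
\[
F(\gamma',\nu\beta^*)=\sum\sum_{r>0}c_rb_r=\frac1{2\pi i}\int_{\partial\Sigma}\beta\gamma'=0,
\]
because $\beta\gamma'$ is a holomorphic $1$-form on $\Sigma$.
Therefore
\[
F(\gamma)=F(\gamma')+\sum\sum_{r>0}\frac{|b_r|^2}{\ell\,r}.
\]
By Lemma \ref{bochner}, this is positive unless $\gamma'=0$ and $\beta=0$.
Taking $\gamma=0$, we see that the antilinear map $\beta\mapsto\db(\nu\beta^*)$ is injective.
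So $\dim W^\circ(\Sigma)=d(\Sigma)$ by Serre duality, and $W^\circ(\Sigma)$ is passive.

The collar coordinates vary smoothly with the metric.
The space of the $\beta$'s and the space of harmonic forms are kernels, of constant dimension, of smooth families of elliptic operators.
Hence they form smooth vector bundles, and the last assertion follows.
\end{proof}

\section{Hyperbolic superstring vertices}

The spaces $W^\circ$ are not compatible with sewing.
In this section, we correct this by a finite recursion (cf.\ Proposition \ref{factor}) and deduce Theorem \ref{A}.

\subsection{Factorization along short geodesics}\label{induction}

The \textbf{complexity} of a connected surface of genus $g$ with $n$ boundary circles is $3g-3+n$.
Let $\mcM_k$ be the moduli orbifold of connected hyperbolic spin surfaces of complexity $k$, the boundary lengths varying in $(0,L_*)$.
Fix numbers
\[
L_*>L_0>L_1>L_2>\cdots>L .
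\]
Let $Z_k\subseteq\mcM_k$ be the closed set of surfaces having an interior simple closed geodesic of length $\le L_k$.
Let $U_k\supseteq Z_k$ be the open set of those having one of length $<L_{k-1}$.
Both sets are empty for $k=0$.

For $k\geq1$, choose a smooth function $\phi_k:\mathbb R\to[0,1]$ which is $1$ near $(-\infty,L_k]$ and $0$ near $[L_{k-1},\infty)$. Put
\[
\psi_k(\Sigma):=1-\prod_c\bigl(1-\phi_k(\operatorname{length}c)\bigr),
\]
where $c$ runs over the interior simple closed geodesics, and put $\psi_0:=0$.
Locally, only finitely many factors differ from $1$.
So $\psi_k$ is smooth, equals $1$ near $Z_k$, and has support in $U_k$.

Let $A$ be a nonempty set of interior simple closed geodesics of length $<L_*$ on $\Sigma\in\mcM_k$, and let $\Sigma_A$ be the surface cut along $A$.
Its components have complexity $<k$.
We regard $A$ as a sewing datum on $\Sigma_A$ with all $h=0$, so that $(\Sigma_A)^A=\Sigma$.

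\begin{prop}\label{factor}
There are smooth bundles $\Sigma\mapsto W(\Sigma)$ of passive spaces on all the $\mcM_k$ with the following property.
If $\Sigma\in\mcM_k$ and $A$ is a nonempty set of interior simple closed geodesics of length $\le L_k$, then
\begin{equation}\label{fact}
W(\Sigma)=W(\Sigma_A)^A .
\end{equation}
Here $W$ is extended to disconnected surfaces by direct sums.
\end{prop}

\begin{proof}
On $\mcM_0$, put $W:=W^\circ$.
Suppose that $W$ has been constructed in complexity $<k$.
For $\Sigma\in U_k$, choose a nonempty set $A$ of interior simple closed geodesics of length $<L_{k-1}$, and put $W'(\Sigma):=W(\Sigma_A)^A$.

This does not depend on $A$.
Indeed, the union of two such sets is again one, so it suffices to compare $A\subseteq A'$.
A component of $\Sigma_A$ has complexity $j<k$, and the geodesics of $A'\setminus A$ in it have length $<L_{k-1}\le L_j$.
So (\ref{fact}) for these components gives $W(\Sigma_A)^A=W(\Sigma_{A'})^{A'}$.

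Since $A$ may be chosen locally constant, $W'$ is a smooth bundle on $U_k$.
It is passive by Proposition \ref{sew}.
Now define
\begin{equation}\label{recursion}
W:=(1-\psi_k)\,W^\circ+\psi_k\,W' .
\end{equation}
By Propositions \ref{convex} and \ref{exist}, this is a smooth bundle of passive spaces on $\mcM_k$.
It equals $W'$ on $Z_k$, which is (\ref{fact}).
\end{proof}

\subsection{The proof of Theorem \ref{A}}

Assign to each worldsheet in $V(L)$ the space $W(\Sigma)$ of Proposition \ref{factor}, ignoring $\iota$ in the doubled case.
By Proposition \ref{family}, we obtain a system of superstring vertices over $\Pi W\to V(L)$.

Consider a face, given by a geodesic or an $\iota$-orbit of geodesics $A$ of length $L$.
Since $L<L_k$ for every $k$, equation (\ref{fact}) holds on it.
By Proposition \ref{family} (ii), the restriction of our family to this face is the family obtained by sewing lower vertices.
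The isomorphisms belonging to different faces are supported on disjoint necks, so they are compatible at the corners.
Hence the geometric master equation is satisfied.

Next, let $\Sigma^A$ be any Feynman diagram.
Again by Proposition \ref{family} (ii), the sewn family is the one defined by $W(\Sigma)^A$.
This space is passive by Proposition \ref{sew}.
By Lemma \ref{free} and Proposition \ref{family} (i), the odd Kodaira-Spencer map is bijective.
Theorem \ref{A} is proved. \qed

\section{Vertices with picture-changing operators}

In this last section, we turn to gravitinos concentrated at points.
A variant of passivity is again preserved by sewing (cf.\ Proposition \ref{sewPCO}).
Convexity is replaced by vertical integration (cf.\ Proposition \ref{extend}), and negative curvature by stubs (cf.\ Proposition \ref{stub}).
Theorem \ref{B} is then proved by the induction of \S\,\ref{induction}.

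\subsection{Passive configurations}

Let $\Sigma$ be a bordered spin curve.
Its \textbf{core} $\Sigma^\flat$ is obtained by removing the sets $\{t>-1\}$.
Put $v:=w+1$.
For a section $\gamma$ of $S^{-1}$ which is smooth along $\partial\Sigma^\flat=\{\operatorname{Re}v=0\}$, write $\gamma=\sum_r c_re^{rv}\hw$ on each of these circles, and put
\[
E(\gamma):=\sum_{\text{boundary circles}}\Bigl(\sum_{r>0}|c_r|^2-\sum_{r\le0}|c_r|^2\Bigr).
\]

\begin{defi}\label{config}
A \textbf{configuration} is a collection $\by$ of $d(\Sigma)$ distinct points in the interior of $\Sigma^\flat$.
\begin{itemize}
\item[(i)] It is \textbf{regular} if $H^0(\Sb,N(\by))=0$.
\item[(ii)] It is \textbf{passive} if $E(\gamma)>0$ for every nonzero meromorphic section $\gamma$ of $S^{-1}$ on $\Sigma^\flat$ which is smooth up to the boundary and whose poles are at most simple and lie in $\by$.
\end{itemize}
\end{defi}

Since $N(\by)$ has Euler characteristic $0$, regularity is equivalent to $H^0(\Sb,K_{\Sb}\otimes N^{-1}(-\by))=0$.
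The non-regular configurations form the theta divisor on which the superghost correlators have their spurious poles (cf.\ \cite{VV}, \cite{SW}).
Regularity is an open condition in families.
A passive configuration is regular, because $E\le0$ on $H^0(\Sb,N(\by))$.
If $\partial\Sigma=\emptyset$, the two notions coincide.

In the PCO formalism, a Ramond propagator carries one extra PCO, averaged over a circle (cf.\ \cite{Sen}).
We take this to be the middle circle $\{t=h/2\}$ of the neck.

\begin{prop}\label{sewPCO}
Let $\by$ be a passive configuration on $\Sigma$, and let $A$ be a sewing datum.
Add to $\by$ an arbitrary point of the middle circle of each neck of type R.
Then the resulting configuration on $\Sigma^A$ is passive.
\end{prop}

\begin{proof}
Let $\gamma\neq0$ be a section on the core of $\Sigma^A$ as in Definition \ref{config} (ii).
Its restriction to $\Sigma^\flat$ is nonzero, so $E(\gamma|_{\Sigma^\flat})>0$.
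It suffices to show that the two ends of each neck together make a nonpositive contribution to $E(\gamma|_{\Sigma^\flat})$.

The neck is $\{0\le\operatorname{Re}v\le H\}$ with $H=h+2\geq2$.
Let $c_r,c'_r$ be the coefficients at its two ends.
For type NS, we have $|c_r|=e^{-rH}|c'_{-r}|$ for all $r$, and the claim follows.

For type R, let $v=y$ be the added point, so that $\operatorname{Re}y=H/2$.
On the neck,
\[
\gamma=\Bigl(f(v)+\frac\alpha2\coth\frac{v-y}2\Bigr)\hw
\]
with $f$ holomorphic and $\alpha\in\mathbb C$.
We have $\coth(x/2)=\pm(1+2\sum_{r\geq1}e^{\mp rx})$ for $\pm\operatorname{Re}x>0$.
Comparing the expansions at the two ends, we find $|\alpha|\le|c_0|+|c'_0|$ and, for $r\geq1$,
\[
|c_r|\le e^{-rH}|c'_{-r}|+e^{-rH/2}|\alpha|,\qquad
|c'_r|\le e^{-rH}|c_{-r}|+e^{-rH/2}|\alpha| .
\]
Let $P^2$, $M_0^2$ and $M^2$ be the sums of $|c_r|^2+|c'_r|^2$ over $r>0$, $r=0$ and $r<0$ respectively.
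The triangle inequality gives
\[
P\le e^{-2}M+\frac{2}{\sqrt{e^2-1}}\,M_0 .
\]
Since $e^{-4}+4/(e^2-1)<1$, the Cauchy-Schwarz inequality yields $P^2\le M^2+M_0^2$, as required.
\end{proof}

\textbf{Adding stubs of length} $s\geq0$ to $\Sigma$ means attaching the cylinders $\{0\le t\le s\}$ and replacing $w$ with $w-s$.
This does not change $\Sb$ or $N$.

\begin{prop}\label{stub}
\leavevmode
\begin{itemize}
\item[(i)] A passive configuration remains passive when stubs are added.
\item[(ii)] Consider a compact set of regular configurations in a smooth family of connected bordered spin curves. Then there is an $s_0$ such that all of them become passive when stubs of any length $s\geq s_0$ are added.
\end{itemize}
\end{prop}

\begin{proof}
Adding stubs replaces $c_r$ with $c_re^{rs}$, which does not decrease $E$. This proves (i).

For (ii), we may assume that the boundary is nonempty and that $s>1$.
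Let $\gamma\neq0$ be a section as in Definition \ref{config} (ii) on the new core $\Sigma^\flat\cup\{0\le\operatorname{Re}v\le s\}$.
Let $c_r$ be its coefficients with respect to the old coordinate $v$, and put $\gamma^+:=\sum_{r>0}c_re^{rv}\hw$ at each end.
Fix a smooth function $\varphi$ of $\operatorname{Re}v$ which is $0$ near $(-\infty,0]$ and $1$ on $[1,\infty)$.
Then $\gamma-\varphi\gamma^+$ extends to a smooth section of $N(\by)$ on $\Sb$, and $\db$ maps it to $-\gamma^+\db\varphi$.

By regularity, $\db$ is an isomorphism from the sections of $N(\by)$ of Sobolev class $H^1$ to the $(0,1)$-forms of class $L^2$.
In a local trivialization of the family, it depends continuously on the parameters.
So its inverse is uniformly bounded on our compact set.
Restricting to the circles $\{\operatorname{Re}v=0\}$ and summing over all ends, we obtain a uniform constant $C$ with
\[
\sum_r|c_r|^2\le C\sum_{r>0}|c_r|^2e^{2r}.
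\]
The left-hand side is positive because $\gamma\neq0$.
Since $r>0$ implies $r\geq\frac12$, it follows that
\[
\sum_{r\le0}|c_re^{rs}|^2\le\sum_r|c_r|^2\le Ce^{1-s}\sum_{r>0}|c_re^{rs}|^2 .
\]
Thus any $s_0>1$ with $Ce^{1-s_0}<1$ has the required property.
\end{proof}

\subsection{PCO prescriptions}

We formulate vertical integration (cf.\ \cite{SW}, \cite{EK}) by means of partitions of unity.
Consider a smooth family of bordered spin curves over an orbifold $B$, and put $d:=d(\Sigma)$.
A \textbf{position} over an open subset of a chart of $B$ is a smooth family of points, or of embedded circles with a uniform probability measure, in the interiors of the cores.

Let $\mathcal C_m$ be the sheaf of real vector spaces freely generated by the tuples $(y_0,\dots,y_m)$ of positions.
We equip $\mathcal C_\bullet$ with the simplicial differential $\partial$ and the augmentation $\varepsilon:\mathcal C_0\to\mathbb R$.
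A \textbf{cell} is a generator $Y_1\otimes\cdots\otimes Y_d$ of $\mathcal C_\bullet^{\otimes d}$.
The collections of points \textbf{occurring} in it are obtained by choosing, for each $j$, one point on one of the positions in $Y_j$.
The cell is regular (resp., passive) if all of these are regular (resp., passive) configurations.
The regular cells span a subcomplex of $\mathcal C_\bullet^{\otimes d}$.
Let $\mcK_\bullet$ be its complex of coinvariants under the permutations of the $d$ factors.

\begin{defi}\label{presc}
A \textbf{PCO prescription} is a sum $\bp=\sum_m\bp_m$ of global sections $\bp_m$ of $\Omega^m_B\otimes_{\mathbb R}\mcK_m$ such that
\[
\varepsilon(\bp_0)=1,\qquad\partial\bp_{m+1}=(-1)^m\,\mathrm d\bp_m\quad(m\geq0).
\]
It is \textbf{passive} if it can be written locally in terms of passive cells.
\end{defi}

\begin{rema}
Let $Q$ be the BRST operator and $X=\{Q,\xi\}$ the picture-changing operator.
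The operator insertion belonging to $\bp$ is obtained by the substitutions
\[
(y)\mapsto X(y)-\mathrm d\xi(y),\qquad(y_0,y_1)\mapsto\xi(y_1)-\xi(y_0),
\]
longer tuples being sent to $0$ and operators on circles being averaged.
They carry $\partial$ to $Q-\mathrm d$.
So $\bp_0$ is a weighted average of ordinary PCO insertions, and the terms $\bp_m$ with $m>0$ are the vertical corrections which preserve the BRST identity.
\end{rema}

Prescriptions are closed for the total differential, so they can be multiplied by concatenating cells.
The \textbf{sewing} of passive prescriptions along $A$ is their product with the middle circles of the necks of type R.
By Proposition \ref{sewPCO}, it is a passive prescription on the family of curves $\Sigma^A$.

\begin{prop}\label{extend}
Suppose that the curves of the family are connected.
Let $Z\subseteq B$ be closed, possibly empty, and let $\bp'$ be a prescription defined near $Z$.
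Then there is a prescription $\bp$ on $B$ which equals $\bp'$ near $Z$.
The same holds if all positions are required to lie in a given open subset of the family which meets the interior of every core.
\end{prop}

\begin{proof}
First, we show that $\mcK_\bullet\to\mathbb R\to0$ is exact.
Taking coinvariants is exact, so we may work with the complex of regular cells.
By openness of regularity, its stalk at $b\in B$ is spanned by the germs of cells which are regular at $b$.
This stalk is nonzero, since $d$ general points form a regular configuration.
It suffices to show that the inclusion of any finite subcomplex is chain homotopic to a map through a single $0$-cell.

For each circle $y$ in the subcomplex, choose a germ of point $\pi y$ which lies on $y$ at $b$. For a point $y$, put $\pi y:=y$.
Apply to each factor in turn the prism operator
\[
(y_0,\dots,y_m)\mapsto\sum_j(-1)^j(y_0,\dots,y_j,\pi y_j,\dots,\pi y_m).
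\]
It introduces no new configurations at $b$.
Thus we may assume that all positions are points, so that only finitely many configurations occur at $b$.

For each such configuration $(y_1,\dots,y_d)$, the sections of $K_{\Sb}\otimes N^{-1}$ vanishing at $y_2,\dots,y_d$ form a line $\mathbb C\beta$.
The configuration $(z,y_2,\dots,y_d)$ is regular whenever $\beta(z)\neq0$.
Choose a germ of point $z$ avoiding the finitely many zeros of these sections $\beta$.
The cone operator $Y_1\mapsto(z,Y_1)$ is then a homotopy, through regular cells, to a map into a finite subcomplex whose first factor is $(z)$.
Repeating this for the other factors proves exactness.

It follows that $\Omega^j_B\otimes\mcK_\bullet\to\Omega^j_B\to0$ is an exact complex of $C^\infty_B$-modules.
By partitions of unity and averaging over the finite isotropy groups, it is exact on global sections.

We now construct $\bp_m$ by induction on $m$.
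It has to solve $\varepsilon(\bp_0)=1$ if $m=0$, and $\partial\bp_m=(-1)^{m-1}\mathrm d\bp_{m-1}$ if $m>0$.
In the latter case, the right-hand side is a cycle of the augmented complex, by the preceding equation.
So there is a global solution $\mathbf q$, while $\bp'_m$ is a solution near $Z$.
Put $\bp_m:=\varphi\,\bp'_m+(1-\varphi)\,\mathbf q$, where $\varphi$ is a smooth function which equals $1$ near $Z$ and is supported where $\bp'_m$ is a solution.
The process ends at $m=\dim B$.

The points $z$, and the general points used at the start, may be chosen in any nonempty open set. This gives the last assertion.
\end{proof}

\subsection{The proof of Theorem \ref{B}}

Call a complex structure $J$ on a hyperbolic surface \textbf{collared} if, on each wide collar, its Beltrami differential with respect to the hyperbolic structure is $m(t)\,d\bar w/dw$, where $m$ is real and vanishes for $t\geq-1$.
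In terms of Beltrami differentials, the collared structures form a convex set.
Collared structures on the components of $\Sigma_A$ glue to a collared structure on $\Sigma$.

On a wide collar, $J$ has the holomorphic coordinate $\int a\,dt+i\theta$, where $a=(1+m)/(1-m)$.
Fix a smooth function $\kappa\geq0$ with support in $(-2,-1)$ and integral $1$.
For $s\geq0$, let $J_s$ be the collared structure obtained by replacing $a$ with $a+s\kappa$.
Then $(\Sigma,J_s)$ is isomorphic to $(\Sigma,J)$ with stubs of length $s$ added, by a map which is the identity outside the wide collars.

We shall construct on each $\mcM_k$ the following data:
\begin{itemize}
\item[(a)] a smooth family of collared complex structures $J$, whose underlying conformal structures depend neither on the spin structure nor on the orientation;
\item[(b)] a passive prescription $\bp$ for the curves $(\Sigma,J)$, with positions outside the wide collars.
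\end{itemize}
We require that, for $\Sigma\in\mcM_k$ and every nonempty set $A$ of interior simple closed geodesics of length $\le L_k$, the pair $(J,\bp)$ be the one obtained by sewing from $\Sigma_A$.

Suppose that this has been done in complexity $<k$.
As in the proof of Proposition \ref{factor}, sewing defines data $(J',\bp')$ on $U_k$ which do not depend on the choice of $A$.
The prescription $\bp'$ is passive by Proposition \ref{sewPCO}.
Its positions lie outside the wide collars of $\Sigma$ by the collar theorem.

Multiply the Beltrami differential of $J'$ by $\psi_k$.
This gives a family $J''$ as in (a) on all of $\mcM_k$, equal to $J'$ near $Z_k$.
By Proposition \ref{extend}, there is a prescription $\bp$ for $J''$, with positions outside the wide collars, such that $(J'',\bp)=(J',\bp')$ on an open neighborhood $U$ of $Z_k$.
Forgetting the spin structure and the orientation is a finite covering of orbifolds, and $Z_k$ is a union of its fibers.
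After shrinking $U$, we may assume that $U$ is also a union of fibers.

It remains to make $\bp$ passive outside $U$.
Cover $\mcM_k\setminus U$ by a locally finite family of relatively compact open sets $O_i$ whose closures do not meet $Z_k$.
We take them so small that $\bp$ is a finite combination of regular cells near $\overline{O_i}$, in a chart.
The configurations occurring over $\overline{O_i}$ form a compact set.
By Proposition \ref{stub} (ii), they become passive when stubs of length at least some $s_i$ are added.

Choose a smooth function $s\geq0$ on $\mcM_k$, constant on the fibers of the above covering, such that $s=0$ near $Z_k$ and $s\geq s_i$ on $O_i$.
Put $J:=J''_s$.
For this structure, $\bp$ is passive on each $O_i$ by the choice of $s$, and on $U$ by Proposition \ref{stub} (i).
Near $Z_k$, the data have not been changed.
This finishes the induction.

Finally, restrict $(J,\bp)$ to $V(L)$, taking the product of the two prescriptions when a worldsheet has two components.
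By (a), the involution of a doubled worldsheet is antiholomorphic for $J$.
Since $L<L_k$ for all $k$, the data on every face are obtained by sewing, which is assertion (i).
The prescription of any Feynman diagram is a sewing of passive prescriptions.
By Proposition \ref{sewPCO}, every configuration occurring in it is passive, hence regular.
This is assertion (ii), and Theorem \ref{B} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Bu} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{Cho} M. Cho, Open-closed hyperbolic string vertices, arXiv:1912.00030.

\bibitem{CZ} K. Costello, B. Zwiebach, Hyperbolic string vertices, arXiv:1909.00033.

\bibitem{dL} C. de Lacroix, H. Erbin, S. P. Kashyap, A. Sen, M. Verma, Closed superstring field theory and its applications, arXiv:1703.06410.

\bibitem{DP} E. D'Hoker, D. H. Phong, The geometry of string perturbation theory, \emph{Rev. Mod. Phys.} 60 (1988), 917--1065.

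\bibitem{Er} T. Erler, Four lectures on closed string field theory, arXiv:1905.06785.

\bibitem{EK} T. Erler, S. Konopka, Vertical integration from the large Hilbert space, arXiv:1710.07232.

\bibitem{EKS} T. Erler, S. Konopka, I. Sachs, One loop tadpole in heterotic string field theory, arXiv:1704.01210.

\bibitem{JM} B. Jur\v{c}o, K. M\"unster, Type II superstring field theory: geometric approach and operadic description, arXiv:1303.2323.

\bibitem{LR} C. LeBrun, M. Rothstein, Moduli of super Riemann surfaces, \emph{Comm. Math. Phys.} 117 (1988), 159--176.

\bibitem{MSV} S. F. Moosavian, A. Sen, M. Verma, Superstring field theory with open and closed strings, arXiv:1907.10632.

\bibitem{MZ} S. F. Moosavian, Y. Zhou, On the existence of heterotic-string and type-II-superstring field theory vertices, arXiv:1911.04343.

\bibitem{Pi} R. Pius, Quantum closed superstring field theory and hyperbolic geometry I: construction of string vertices, arXiv:1808.09441.

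\bibitem{Seg} G. Segal, The definition of conformal field theory, in \emph{Topology, Geometry and Quantum Field Theory}, London Math. Soc. Lecture Note Ser. 308, 2004, 421--577.

\bibitem{Sen} A. Sen, BV master action for heterotic and type II string field theories, arXiv:1508.05387.

\bibitem{SW} A. Sen, E. Witten, Filling the gaps with PCO's, arXiv:1504.00609.

\bibitem{SZ} A. Sen, B. Zwiebach, String field theory: a review, arXiv:2405.19421.

\bibitem{VV} E. Verlinde, H. Verlinde, Multiloop calculations in covariant superstring theory, \emph{Phys. Lett. B} 192 (1987), 95--102.

\bibitem{Wak} Y. Wakabayashi, Moduli of log twisted $\mathcal N=1$ SUSY curves, arXiv:1602.07059.

\bibitem{W1} E. Witten, Notes on super Riemann surfaces and their moduli, arXiv:1209.2459.

\bibitem{W2} E. Witten, Superstring perturbation theory revisited, arXiv:1209.5461.

\end{thebibliography}

\end{document}
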